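\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\N{\mathbb{N}}\def\F{\mathbb{F}}
\def\EE{\mathcal{E}}\def\BB{\mathcal{B}}\def\wQ{\widetilde Q}
\DeclareMathOperator{\dig}{dig}
\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{alg}[lem]{Algorithm}
\theoremstyle{definition}
\newtheorem{exmpl}[lem]{Example}

\begin{document}

\title{Newton-Hensel interpolation lifting without good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the interpolation lifting theorem of Avenda\~no, Krick and Pacetti to every prime $p$, any number $t$ of terms, and arbitrary coefficients and exponents. For good sets of points we find the exact precision from which lifting is always possible. We then show that neither special points nor a starting polynomial are needed: a $t$-nomial can be lifted from its values at any $2t+O(\log t)$ units of one residue class, and at any $2t$ of them if $p>2t$. Both counts are sharp. In particular, an integer $t$-nomial is interpolated in deterministic polynomial time from any $4t+2\log_2t$ odd integers.
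\end{abstract}
\maketitle

\section*{Introduction}

Newton's iteration, in the non-archimedean form due to Hensel, turns a solution modulo a prime $p$ into a solution modulo every power of $p$. It has been a basic tool of symbolic computation since its use in polynomial factorization \cite{Za,LLL}. The unknowns are usually roots or coefficients. Avenda\~no, Krick and Pacetti \cite[Theorem 1]{AKP} found that exponents can be lifted too. Let $p$ be odd, $t\le p-1$, $f=\sum_{j=1}^ta_jx^{\alpha_j}\in\Z[x]$, and let $x_1,\dots,x_{2t}$ be integers prime to $p$. Put $e_p(x)=(x^{p-1}-1)/p$ and suppose that
\begin{equation}\label{akp}
\det\big(\,x_i^{\alpha_j}\ \big|\ a_je_p(x_i)x_i^{\alpha_j}\,\big)_{i\le2t,\,j\le t}\not\equiv0\pmod p.
\end{equation}
They prove that any values $y_i\equiv f(x_i)\pmod p$ are interpolated modulo $p^k$ by a lift of $f$, whose coefficients are unique modulo $p^k$ and whose exponents are unique modulo $\varphi(p^k)$.

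Condition (\ref{akp}) forces \emph{good reduction}: $p$ divides no coefficient, and no two exponents are congruent modulo $p-1$. It also restricts the points, and a starting polynomial has to be found beforehand. Our purpose is to remove these restrictions.

\smallskip
Let $p$ be any prime and $v$ its valuation. Put $q=p$ and $\Gamma=\Z_p^\times$ if $p$ is odd, and $q=4$ and $\Gamma=1+4\Z_2$ if $p=2$. Fix an integer $\gamma$ that generates $\Gamma$ topologically. As in \cite{AKP}, exponents are taken in $\EE_p=\Z/(p-1)\Z\times\Z_p$. The map $\alpha\mapsto\gamma^\alpha$ is an isomorphism $\EE_p\to\Gamma$. Let $\ell(\gamma^\alpha)$ be the $\Z_p$-component of $\alpha$, and put $\omega(\alpha)=v(\gamma^\alpha-1)$. For odd $p$ and $k\ge1$, $\omega(\alpha)\ge k$ means that $\varphi(p^k)$ divides $\alpha$. Given distinct exponents $\alpha_1,\dots,\alpha_t$, set
$$d_j=\sum_{h\ne j}\omega(\alpha_j-\alpha_h),\qquad \sigma_j=\max_{h\ne j}\omega(\alpha_j-\alpha_h),$$
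with $\sigma_1=v(q)-1$ when $t=1$.

\begin{main}\label{A}
Let $f=\sum_{j=1}^ta_jx^{\alpha_j}$ with non-zero $a_j\in\Z_p$ and distinct $\alpha_j\in\EE_p$. Let $x_1,\dots,x_{2t}\in\Gamma$ be such that
$\Delta:=\det\big(\,x_i^{\alpha_j}\ \big|\ \ell(x_i)x_i^{\alpha_j}\,\big)\ne0$. Put
$$\delta=v(\Delta)-2\sum_jd_j\ \ge0,\qquad\kappa=\delta+\max_j\big(v(a_j)+2d_j+\max(\sigma_j,\delta)\big).$$
Let $\BB$ be the set of sums $g=\sum_jb_jx^{\beta_j}$ with $v(b_j-a_j)>v(a_j)$ and $\omega(\beta_j-\alpha_j)>\max(\sigma_j,\delta)$ for all $j$.
\begin{enumerate}
\item If $y_i\equiv f(x_i)\pmod{p^{\kappa+1}}$ for all $i$, there is a unique $g\in\BB$ with $g(x_i)=y_i$ for all $i$. It is the limit of an iteration whose $n$-th term interpolates the $y_i$ modulo $p^{\kappa+2^n}$.
\item If $g,g'\in\BB$ agree modulo $p^k$ at all the $x_i$, then
$$\omega(\beta_j-\beta'_j)\ge k-\delta-v(a_j)-2d_j,\qquad v(b_j-b'_j)\ge k-\delta-2d_j-\sigma_j.$$
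\item If $\delta=0$, then {\rm(1)} is false with $p^\kappa$ in place of $p^{\kappa+1}$, and the bound on the exponents in {\rm(2)} is attained for every $k>\kappa$.
\end{enumerate}
\end{main}

Since $e_p(x)\equiv e_p(\gamma)\ell(x)\pmod p$, Condition (\ref{akp}) says exactly that $\kappa=0$. In that case (1) and (2), after approximating $g$ by integer polynomials, are the theorem of \cite{AKP}. We call the points \emph{good} when $\delta=0$. This depends only on the points and on the classes of the $\alpha_j$ modulo $p-1$, and some sets are good for every $f$ (Proposition \ref{good}).

The inverse function theorem already gives some threshold. The content of Theorem \ref{A} is its value, which for good points is a maximum over the terms rather than a sum. For $p=2$, good points and $f=1+x+\dots+x^{t-1}$ we get $\kappa=O(t)$, while the determinant form of Hensel's lemma needs a precision of order $t^2$. Archimedean analogues of (2), for Prony's system, are in \cite{AGY,KDB}.

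\smallskip
Our second result needs no starting approximation, and its second part needs no determinant condition either. A \emph{$t$-nomial} is a polynomial with at most $t$ terms. Define
$$N(p,t)=\begin{cases}2t&\text{if }p>2t,\\ 2t+\lfloor\log_2t\rfloor&\text{if }p=2,\\ 2t+\lfloor2\log_p2t\rfloor&\text{otherwise.}\end{cases}$$

\begin{main}\label{B}
Let $f=\sum_{j=1}^ta_jx^{\alpha_j}\in\Z_p[x]$ be any $t$-nomial, and let $k\ge1$.
\begin{itemize}
\item[(a)] Let $x_1,\dots,x_{2t}\in\Gamma$ be good for the classes of the $\alpha_j$ modulo $p-1$. These classes and the values $f(x_i)\bmod p^k$ determine the function $f\bmod p^k$ on $\Gamma$.
\item[(b)] Let $x_1,\dots,x_N\in\Z_p^\times$, $N=N(p,t)$, be any distinct points that are congruent modulo $q$, and put $\Lambda=\max_i\sum_{h\ne i}v(x_i-x_h)$. The values $f(x_i)\bmod p^{k+\Lambda}$ determine the function $f\bmod p^k$ on $x_1+q\Z_p$.
\end{itemize}
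A deterministic algorithm computes this function, as a linear recurrence. Its running time is polynomial in $t,k,p$ in case {\rm(a)}, and in $t,k,\Lambda,\log p$ in case {\rm(b)}.
\end{main}

The number of points in (b) is sharp. Any $2t-1$ points are the zeros of a difference of two $t$-nomials. For fixed $p$, the logarithmic term cannot be replaced by $o(\log t)$ (Proposition \ref{sharp}).

That $f$ is \emph{determined} in (b) is a quantitative form of known bounds for the zeros of $p$-adic exponential sums and fewnomials \cite{Ro,Le,AK}, and we use the same kind of binomial expansion as \cite{AK}. The new point is that $f$ can be \emph{computed}. The idea is to lift a linear recurrence satisfied by $f$ instead of its coefficients and exponents. Each step is then a linear problem, which may have many solutions, and any one of them will do.

\smallskip
The motivation of \cite{AKP} was a question of Ben-Or and Tiwari \cite{BT}. Their algorithm, a form of Prony's method, recovers a $t$-nomial from $2t$ points in geometric progression, and they asked for one that accepts $2t$ arbitrary positive points. Later algorithms, such as \cite{KLW,GS,BJ,GGPR}, are much faster but still choose where to evaluate. The one in \cite{AKP} accepts a geometric progression modulo $p^2$, provided that $f$ has good reduction. For prescribed positive points, Borodin and Tiwari \cite{BoT} prove decidability by bounding the degree, which leaves a search over the supports. We obtain the following.

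\begin{main}\label{C}
Given $t,D,H$, a deterministic algorithm recovers any $t$-nomial $f\in\Z[x]$ of degree at most $D$, with coefficients at most $H$ in absolute value, from either of the following inputs.
\begin{enumerate}
\item Its values modulo $p^K$, $K=\Lambda+O(1+\log_pH+t\log_p(D+1))$, at rational points as in Theorem \ref{B}{\rm(b)}. The time is polynomial in $t$, $\log D$, $\log H$, $\log p$ and the size of the points. In particular, one may use any $2t$ integers of one non-zero class modulo a prime $p>2t$, or any $4t+2\log_2t$ odd integers.
\item Its exact values at any $Ct^2\log 2t$ non-zero rational points, where $C$ is an absolute constant. The time is polynomial in $t$, $D$, $\log H$ and the size of the points.
\end{enumerate}
\end{main}

Thus the question has a positive answer, with exactly $2t$ points, inside any non-zero class modulo a prime $p>2t$. We do not settle it for $2t$ unrestricted positive points.

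\smallskip
Section 1 proves Theorem \ref{A} and studies good sets of points. Section 2 presents the lifting of recurrences and proves Theorem \ref{B} and its sharpness. Section 3 applies this to sparse interpolation.

\section{Newton-Hensel lifting}

Put $z_j=\gamma^{\alpha_j}$, $Q=\prod_j(z-z_j)$ and $Q_j=Q/(z-z_j)$. Then $v(z_j-z_h)=\omega(\alpha_j-\alpha_h)$ and $d_j=v(Q_j(z_j))$. For a second sum $g=\sum_jb_jx^{\beta_j}$ we write $w_j=\gamma^{\beta_j}$ and $\wQ=\prod_j(z-w_j)$. A bar denotes reduction modulo $p$.

A \emph{functional} is a $\Z_p$-linear map $E:\Z_p[z]\to\Q_p$, and we put $v(E)=\inf_uv(E(u))$. If $E$ vanishes on an ideal $(P)$ with $P$ monic of degree $2t$, this infimum is attained in degree $<2t$. To $f$ we attach the functional
$$L_f(u)=\sum_ja_ju(z_j).$$
It vanishes on $(Q)$, and $L_f(z^\lambda)=f(\gamma^\lambda)$ for $\lambda\in\N$.

The powers $\gamma^\lambda$, $\lambda\in\N$, are dense in $\Gamma$. For large $K$, moving the points by multiples of $p^K$ changes neither $v(\Delta)$ nor the values modulo $p^K$ of any sum with coefficients in $\Z_p$. So in every argument that involves only a finite precision we may, and do, assume that $x_i=\gamma^{\lambda_i}$ with $\lambda_i\in\N$.

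For $P$ monic of degree $2t$, let $M(P)$ be the matrix whose $i$-th row lists the coefficients of $z^{\lambda_i}\bmod P$.

\begin{lem}\label{lin}
We have $v(\det M(Q^2))=\delta$, so $\delta\ge0$. Let $P\equiv Q^2\pmod{p^{\delta+1}}$ and $c_1,\dots,c_{2t}\in\Q_p$. There is a unique functional $E$ that vanishes on $(P)$ and has $E(z^{\lambda_i})=c_i$ for all $i$. It satisfies $v(E)\ge\min_iv(c_i)-\delta$.
\end{lem}

\begin{proof}
If $r=z^{\lambda_i}\bmod Q^2$, then $r(z_j)=x_i^{\alpha_j}$ and $z_jr'(z_j)=\ell(x_i)x_i^{\alpha_j}$. So $\Delta$ is the product of $\det M(Q^2)$ and the confluent Vandermonde determinant
$$\det\big(\,z_j^n\ \big|\ nz_j^n\,\big)_{0\le n<2t}=\pm\prod_jz_j\prod_{j<h}(z_j-z_h)^4,$$
whose valuation is $2\sum_jd_j$. Since $M(P)\equiv M(Q^2)\pmod{p^{\delta+1}}$, we also have $v(\det M(P))=\delta$. Cramer's rule gives the rest.
\end{proof}

\begin{lem}\label{stab}
Let $g$ have coefficients in $\Q_p$, with $v(w_j-z_j)>\sigma_j$ for all $j$. If $v(L_g-L_f)\ge k$, then
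$$v(w_j-z_j)\ge k-v(a_j)-2d_j,\qquad v(b_j-a_j)\ge k-2d_j-\sigma_j.$$
\end{lem}

\begin{proof}
Put $U_j=\prod_{h\ne j}(z-z_h)(z-w_h)$. For $h\ne j$, the difference of one of $z_j,w_j$ and one of $z_h,w_h$ has valuation $v(z_j-z_h)\le\sigma_j$. Hence $U_j(z_j)$ and $U_j(w_j)$ have valuation $2d_j$, and
$$v\big(U_j(w_j)/U_j(z_j)-1\big)\ge v(w_j-z_j)-\sigma_j.$$
The first bound follows from
\begin{equation}\label{test}
(L_f-L_g)\big((z-w_j)U_j\big)=a_j(z_j-w_j)U_j(z_j).
\end{equation}
For the second, write
$$(L_f-L_g)(U_j)=(a_j-b_j)U_j(w_j)+a_j\big(U_j(z_j)-U_j(w_j)\big).$$
The last summand has valuation at least $v(a_j)+2d_j+v(w_j-z_j)-\sigma_j\ge k-\sigma_j$.
\end{proof}

Applying the usual Newton correction to the $a_j$ and $z_j$ loses precision when exponents collide. We perform a step of Prony's method instead.

\begin{lem}\label{prony}
Let $E$ be a functional with $v(E)\ge k$, and suppose that $\tau_j:=k-v(a_j)-2d_j>\sigma_j$ for all $j$. Then there is a sum $g$ such that $L_g-L_f=E$ in degree $<2t$, and
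$$v(L_g-L_f)\ge k,\qquad v(w_j-z_j)\ge\tau_j,\qquad v(b_j-a_j)>v(a_j).$$
\end{lem}

\begin{proof}
We look for $\wQ=Q+\sum_jc_jQ_j$ with $(L_f+E)(\wQ Q_h)=0$ for all $h$. Since $L_f(\wQ Q_h)=a_hc_hQ_h(z_h)^2$, these conditions read
$$c_h+\sum_j\frac{E(Q_jQ_h)}{a_hQ_h(z_h)^2}\,c_j=-\frac{E(QQ_h)}{a_hQ_h(z_h)^2}.$$
Every fraction in the $h$-th equation has valuation at least $\tau_h>0$. So the matrix is the identity modulo $p$, there is a solution in $\Z_p^t$, and it satisfies $v(c_h)\ge\tau_h$.

Fix $h$ and substitute $z=z_h+p^{\sigma_h+1}X$ in
$$\frac{\wQ}{Q_h}=(z-z_h)\Big(1+\sum_{j\ne h}\frac{c_j}{z-z_j}\Big)+c_h.$$
We have $v(z_h-z_j)\le\min(\sigma_h,\sigma_j)$ and $v(c_j)>\sigma_j$. So the sum over $j$ becomes $pG(X)$, where $G$ is a power series whose coefficients lie in $\Z_p$ and tend to zero. By Hensel's lemma, $X(1+pG(X))=-c_hp^{-\sigma_h-1}$ has a solution in $\Z_p$. Thus $\wQ$ has a root $w_h$ with $v(w_h-z_h)=v(c_h)\ge\tau_h>\sigma_h$. These roots are distinct and lie in $\Gamma$.

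The $Q_h$ form a $\Q_p$-basis of the polynomials of degree $<t$. Hence, in degree $<2t$, $L_f+E$ vanishes on the multiples of $\wQ$, and is therefore a linear combination of the evaluations at the $w_j$. This defines $g$. As $L_g-L_f$ vanishes on $(Q\wQ)$, its valuation is at least $k$. Lemma \ref{stab} gives $v(b_j-a_j)\ge k-2d_j-\sigma_j>v(a_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Every $g\in\BB$ satisfies $\wQ\equiv Q\pmod{p^{\delta+1}}$, $v(b_j)=v(a_j)$ and $v(w_j-w_h)=v(z_j-z_h)$. So $g$ has the same $d_j,\sigma_j,\delta,\kappa$ and the same set $\BB$ as $f$, and it may take the place of $f$.

(2) Take $g'=f$. Lemma \ref{lin} with $P=Q\wQ$ gives $v(L_g-L_f)\ge k-\delta$. Now apply Lemma \ref{stab}.

(1) Suppose that $y_i\equiv f(x_i)\pmod{p^k}$ with $k>\kappa$. We construct $g\in\BB$ with $y_i\equiv g(x_i)\pmod{p^{2k-\kappa}}$. By Lemma \ref{lin} there is a functional $E$ vanishing on $(Q^2)$ with $E(z^{\lambda_i})=y_i-f(x_i)$ and $v(E)\ge k-\delta$. Apply Lemma \ref{prony} with $k-\delta$ in place of $k$. Here $\tau_j>\max(\sigma_j,\delta)$, so the resulting $g$ lies in $\BB$. Write $z^{\lambda_i}=r+Q^2s$ with $\deg r<2t$. Then
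$$g(x_i)-y_i=(L_g-L_f-E)(z^{\lambda_i})=(L_g-L_f)(Q^2s)=(L_g-L_f)\big(Q(Q-\wQ)s\big).$$
The valuation of the last expression is at least
$$(k-\delta)+\min_j\tau_j=2k-2\delta-\max_j(v(a_j)+2d_j)\ge2k-\kappa.$$
Iterating from $k=\kappa+1$ gives the precisions $\kappa+2^n$. By (2) the iterates converge in the compact set $\BB$, and the solution is unique.

(3) Let $k\ge\kappa$. Let $E_0$ be the functional that vanishes on $(Q^2)$ and in degree $<2t-1$, and has $E_0(z^{2t-1})=1$. Put $y_i=f(x_i)+p^kE_0(z^{\lambda_i})$, and suppose that $g\in\BB$ satisfies $g(x_i)\equiv y_i\pmod{p^{k+1}}$ for all $i$.

By Lemma \ref{lin}, $p^{-k}(L_g-L_f)$ has values in $\Z_p$. Modulo $p$, this functional and $E_0$ are linear forms on $\F_p[z]/(\bar Q^2)$ that agree on the basis $z^{\lambda_i}$. So they are congruent, and both take unit values on monic polynomials of degree $2t-1$. Now (\ref{test}) gives
$$v(w_j-z_j)=k-v(a_j)-2d_j\quad\text{for all }j.$$
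If $k=\kappa$, the right side equals $\sigma_j$ for some $j$, which contradicts $g\in\BB$. If $k>\kappa$, such a $g$ exists by (1), and it attains the bound.
\end{proof}

\begin{exmpl}
Take $p=3$, $f=1+x^2$ and the points $1,2,4,8$. Then $\delta=0$, $\kappa=3$, and the values are $2,5,17,65$. If $65$ is replaced by $65+3^3$, no binomial over $\Q_3$ takes the new values. Indeed, their only recurrence of order two has characteristic polynomial $z^2-11z+19$, whose discriminant $45$ is not a square in $\Q_3$.
\end{exmpl}

We now describe good sets. An estimate like the last one below was asked for in \cite[\S1]{AKP}.

\begin{prop}\label{good}
Let $p^e\ge2t$. The points are good if and only if the $z^{\lambda_i}$ form a basis of $A=\F_p[z]/(\bar Q^2)$. This depends only on the $\alpha_j$ modulo $p-1$ and the $x_i$ modulo $qp^e$. Points $x_i\equiv\gamma^{i-1}\pmod{qp^e}$ are good for every $f$. Independent uniform points of $\Gamma$ are good with probability at least $(2t)!/(2t)^{2t}$, with equality if $p=2$ and $t$ is a power of $2$.
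\end{prop}

\begin{proof}
The criterion is Lemma \ref{lin}. The polynomial $\bar Q^2$ depends only on the $\alpha_j$ modulo $p-1$, and it divides $(z^{p-1}-1)^{p^e}=z^{(p-1)p^e}-1$. So only the $\lambda_i$ modulo $(p-1)p^e$ matter, that is, the $x_i$ modulo $qp^e$.

Any $2t$ consecutive powers of $z$ form a basis of $A$. This proves the assertion about $\gamma^{i-1}$. It also shows that a subspace of dimension $r$ contains at most $r$ of any $2t$ consecutive powers. Averaging over a period, a random power lies in that subspace with probability at most $r/2t$. Hence the points are good with probability at least $\prod_{r<2t}(1-r/2t)$. In the last case $\bar Q^2=z^{2t}-1$, so the points are good exactly when the $\lambda_i$ are distinct modulo $2t$.
\end{proof}

\section{$p$-adic recurrences}

To say that a functional $L$ vanishes on an ideal $(R)$ is to say that the sequence $L(z^n)$ satisfies the recurrence with characteristic polynomial $R$. Modulo $p^k$ many other polynomials may do as well, and they need not be close to $R$ or have roots in $\Z_p$. The following algorithm lifts $L$ without trying to identify $R$. Its step (ii) is the shift-register problem over $\Z/p^n\Z$ studied by Reeds and Sloane \cite{RS}; plain linear algebra is enough for us.

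\begin{alg}\label{lift}
Let $L:\Z_p[z]\to\Z_p$ be a functional that vanishes on $(R)$, for an unknown monic $R\in\Z_p[z]$ of degree $t$. The input consists of $u_1,\dots,u_{2t}\in\Z_p[z]$ and $Y_i\equiv L(u_i)\pmod{p^k}$. Assume one of the following.
\begin{itemize}
\item[(a)] $\bar R$ is known, and the $\bar u_i$ form a basis of $\F_p[z]/(\bar R^2)$.
\item[(b)] The $\bar u_i$ form a basis of the polynomials of degree $<2t$ in $\F_p[z]$.
\end{itemize}
Let $P_0$ be a monic lift of $\bar R$ in case {\rm(a)}, and $z^t$ in case {\rm(b)}. For $n=0,\dots,k-1$:
\begin{itemize}
\item[(i)] Find the linear form $E$ on polynomials of degree $<2t$ such that $E(u_i\bmod P_n^2)=Y_i$ for all $i$.
\item[(ii)] Find any monic $P_{n+1}$ of degree $t$ such that $E(z^hP_{n+1})\equiv0\pmod{p^{n+1}}$ for $0\le h<t$. In case {\rm(a)}, require also $\bar P_{n+1}=\bar R$.
\end{itemize}
These linear systems are always solvable. At the end, $L(u)\equiv E(u\bmod P_k)\pmod{p^k}$ for every $u\in\Z_p[z]$.
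\end{alg}

\begin{proof}
We show by induction that $L(P_nu)\equiv0\pmod{p^n}$ for all $u$. This is trivial for $n=0$. Write $u_i=r_i+P_n^2s_i$ with $\deg r_i<2t$. In both cases the $r_i$ form a $\Z_p$-basis of the polynomials of degree $<2t$, so $E$ exists and has values in $\Z_p$. We claim that
$$L(P_n^2s_i)\equiv0\pmod{p^{n+1}}.$$
In case (a), $L(P_n^2s_i)=L(P_n(P_n-R)s_i)$ and $p$ divides $P_n-R$. In case (b), $p$ divides $s_i$, because $\deg\bar u_i<2t$. In both cases the induction hypothesis proves the claim.

It follows that $L(r_i)\equiv Y_i\pmod{p^{n+1}}$, so $E\equiv L\pmod{p^{n+1}}$ in degree $<2t$. Hence $R$ solves the system in (ii). Let $P_{n+1}$ be any solution. Given $u$, put $r=u\bmod R$. Then
$$L(P_{n+1}u)=L(P_{n+1}r)\equiv E(P_{n+1}r)\equiv0\pmod{p^{n+1}}.$$
This completes the induction, and the final formula follows.
\end{proof}

All the computations can be done modulo $p^k$. The linear systems are solved in polynomial time by elimination with pivots of least valuation.

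To bring arbitrary points under case (b) we need an estimate for $\nu(n):=nv(q)-v(n!)$. Note that $n/2\le\nu(n)\le2n$.

\begin{lem}\label{nu}
If $0\le r<2t$ and $n\ge N(p,t)$, then $\nu(n)>\nu(r)$.
\end{lem}

\begin{proof}
Let $\dig$ denote the sum of the digits in base $p$. By Legendre's formula,
$$\nu(n)-\nu(r)=\Big(v(q)-\frac1{p-1}\Big)(n-r)+\frac{\dig(n)-\dig(r)}{p-1},$$
and $\dig(n)\ge1$. If $p>2t$, then $\dig(r)\le p-2$ and the right side is positive.

In general $\dig(r)\le(p-1)\log_p(r+1)$. Indeed, the least integer with digit sum $(p-1)a+b$, $0\le b<p-1$, is $(b+1)p^a-1$, and $b\le(p-1)\log_p(b+1)$ by concavity. So the right side is at least $(n-r)-\log_2t$ for $p=2$, and at least $(n-r)/2-\log_p2t$ for odd $p$. These numbers are positive because $n-r\ge N(p,t)-2t+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(a) Compute, digit by digit, integers $\lambda_i$ with $\gamma^{\lambda_i}\equiv x_i$ modulo both $p^k$ and $qp^e$, where $e$ is least with $p^e\ge2t$. Apply Algorithm \ref{lift}(a) to $L=L_f$, $R=Q$ and $u_i=z^{\lambda_i}$, reducing the $u_i$ by repeated squaring. The output gives $f(\gamma^\lambda)=L_f(z^\lambda)$ modulo $p^k$ for every $\lambda$.

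(b) We may replace the points by integers congruent to them modulo $p^{k+\Lambda}$. Now put
\begin{equation}\label{L}
L(u)=\sum_ja_jx_1^{\alpha_j}u(\alpha_j).
\end{equation}
This functional vanishes on $(R)$ for $R=\prod_j(z-\alpha_j)$. With $(z)_n=z(z-1)\cdots(z-n+1)$, the binomial theorem gives
\begin{equation}\label{taylor}
F(s):=f(x_1(1+s))=\sum_{n\ge0}L\big((z)_n\big)\frac{s^n}{n!}.
\end{equation}
We are given $F$ modulo $p^{k+\Lambda}$ at the points $s_i=x_i/x_1-1\in q\Z_p$. Let $W=\prod_i(s-s_i)$, and write $F\bmod W=\sum_{r<N}Y_rs^r/r!$. The denominators in Lagrange's formula have valuation at most $\Lambda$, so we can compute the $Y_r$ modulo $p^k$.

For $n\ge N$ write $s^n\bmod W=\sum_{r<N}W_{nr}s^r$. Each $W_{nr}$ is a homogeneous integer polynomial of degree $n-r$ in the $s_i$, so $v(W_{nr})\ge(n-r)v(q)$. By (\ref{taylor}),
$$Y_r=L\big((z)_r\big)+\sum_{n\ge N}\frac{r!\,W_{nr}}{n!}\,L\big((z)_n\big),\qquad v\Big(\frac{r!\,W_{nr}}{n!}\Big)\ge\nu(n)-\nu(r).$$
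For $r<2t$ this valuation is positive by Lemma \ref{nu}, and it is at least $k$ when $n\ge2k+8t$. Hence the polynomials
$$u_r=(z)_r+\sum_{N\le n<2k+8t}\frac{r!\,W_{nr}}{n!}\,(z)_n,\qquad0\le r<2t,$$
lie in $\Z_p[z]$ and satisfy $u_r\equiv(z)_r\pmod p$ and $L(u_r)\equiv Y_r\pmod{p^k}$. Algorithm \ref{lift}(b) therefore computes $L$ modulo $p^k$. Since $s^n/n!\in\Z_p$ for $s\in q\Z_p$, Identity (\ref{taylor}) gives $f$ modulo $p^k$ on $x_1+q\Z_p$.
\end{proof}

The logarithmic term in $N(p,t)$ is not an artefact of this proof.

\begin{prop}\label{sharp}
Let $t=p^e$ with $e\ge16$, and put $J=\lfloor e/8\rfloor$. There are $2t-1+J$ distinct points of $1+q\Z_p$ for which Theorem \ref{B}{\rm(b)} is false, whatever value is given to $\Lambda$.
\end{prop}

\begin{proof}
Put $m=2t$. Every $m$-nomial is a difference of two $t$-nomials. So, after scaling, the statement would give
$$\min_{x\in1+q\Z_p}v(F(x))\ge\min_iv(F(x_i))-\Lambda$$
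for all $m$-nomials $F\in\Q_p[x]$, and hence for their uniform limits on $1+q\Z_p$. We construct a non-zero limit with $m-1+J$ zeros.

For $\eta=(\eta_0,\dots,\eta_{J-1})\in\Z_p^J$, put $\alpha_h=h+\eta_h$ if $0\le h<J$, and $\alpha_h=h$ if $J\le h<m$. For $r<m$, let $F_r(x,\eta)$ be the divided difference at $\alpha_0,\dots,\alpha_r$ of
$$\alpha\longmapsto x^\alpha=\sum_n(\alpha)_n\frac{(x-1)^n}{n!}.$$
It is analytic in $(x,\eta)$, and its expansion at $x=1$ starts with $(x-1)^r/r!$. Approximating the $\alpha_h$ by distinct natural numbers shows that every linear combination of the $F_r$ is a uniform limit of $m$-nomials.

Let $\phi_n\in\Z[\eta]$ be the divided difference of $(\alpha)_{m+n}=(\alpha)_m(\alpha-m)_n$ at $\alpha_0,\dots,\alpha_{m-1}$. Then $\phi_n(0)=0$ and $(\partial\phi_n/\partial\eta_h)(0)=(h-m)_n$. We have
$$\Phi(x,\eta):=\frac{m!\,F_{m-1}}{(x-1)^m}=\frac m{x-1}+\sum_{n\ge0}\phi_n(\eta)B_n,\qquad B_n=\frac{(x-1)^n}{n!}\binom{m+n}n^{-1}.$$
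We claim that $B_n\equiv(x-1)^n/n!\pmod{p^e}$ for all $n$. For $1\le n<p^e$,
$$\binom{m+n}n=\prod_{i=1}^n\Big(1+\frac mi\Big)\equiv1\pmod{p^{e-\lfloor\log_pn\rfloor}},$$
and $\nu(n)\ge n/2\ge\lfloor\log_pn\rfloor$. For $n\ge p^e$, the binomial coefficient has valuation at most $\log_p3n$, so both sides have valuation at least $n/2-\log_p3n\ge e$. This proves the claim, and shows that $B_n\in\Z_p$ and $B_n\to0$. Consequently
$$\frac{\partial\Phi}{\partial\eta_h}(x,0)\equiv x^{h-m}\pmod{p^e}.$$

Take $x_i=1+qi$ for $1\le i\le J$. By Lagrange's formula, the entries of the inverse of the matrix $(x_i^{h-m})$ have valuation at least $-3J$. As $e>3J$, the same holds for the Jacobian matrix at $\eta=0$ of the system $\Phi(x_i,\eta)=0$. Moreover $v(\Phi(x_i,0))\ge e-J-1>6J$. By Hensel's lemma the system has a solution $\eta^*$ with invertible Jacobian.

So $F_{m-1}(x,\eta^*)$ vanishes at the $x_i$ and has a zero of order $m-1$ at $1$. It remains to split this zero. For $\xi=(\xi_1,\dots,\xi_{m-1})$, we require of $F=F_{m-1}+\sum_{r<m-1}c_rF_r$ that its divided differences in $x$ at $\xi_1,\dots,\xi_h$ vanish for $1\le h\le m-1$. At $\xi=(1,\dots,1)$ this is an invertible triangular system, with solution $c=0$. So it defines $F$ analytically for $(\xi,\eta)$ near $(1,\dots,1,\eta^*)$. By the implicit function theorem, for distinct $\xi_h$ close to $1$ we can choose $\eta$ such that all the $F(x_i)$ vanish. This $F$ is not zero, because the $F_r$ are linearly independent.
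\end{proof}

\section{Sparse interpolation}

\subsection{Fewnomial interpolation from one residue class}

We first pass from the recurrence to the terms of an integer polynomial.

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $e$ be least with $p^e>2H(D+1)^{2t}$, and take $k=2e$ and $K=k+\Lambda$. The proof of Theorem \ref{B}(b) computes the functional (\ref{L}) modulo $p^k$. Let $\tau\le t$ be the exact number of terms of $f$. Put $R=\prod_{j\le\tau}(z-\alpha_j)$ and $R_j=R/(z-\alpha_j)$.

By linear algebra, find a monic $P$ of least degree with $L(z^hP)\equiv0\pmod{p^k}$ for $0\le h<t$. Since $R$ qualifies, $\deg P\le\tau$. Also
$$L(PR_j)=a_jx_1^{\alpha_j}P(\alpha_j)R_j(\alpha_j)\equiv0\pmod{p^k}.$$
The non-zero integer $a_jR_j(\alpha_j)^2$ is less than $p^e$ in absolute value. Hence $v\big(P(\alpha_j)/R_j(\alpha_j)\big)\ge e$. Lagrange's formula reads
$$P=cR+\sum_j\frac{P(\alpha_j)}{R_j(\alpha_j)}R_j,$$
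with $c=1$ if $\deg P=\tau$ and $c=0$ otherwise. As $P$ is monic, it follows that $c=1$ and $P\equiv R\pmod{p^e}$.

The coefficients of $R$ are integers of absolute value at most $(D+1)^t<p^e/2$, so we obtain $R$ exactly. Its roots $\alpha_j$ are found in polynomial time \cite{LLL}. Finally, the integer $a_jR_j(\alpha_j)=x_1^{-\alpha_j}L(R_j)$ is known modulo $p^k$ and is less than $p^k/2$ in absolute value. This gives $a_j$.

For the last assertion, any $2N(2,t)-1\le4t+2\log_2t$ odd integers include $N(2,t)$ that are congruent modulo $4$.
\end{proof}

The count for odd integers is optimal up to its logarithmic term, since the $2t$-nomial $\prod_{i=1}^{2t-1}(x^2-(2i-1)^2)$ has $4t-2$ odd zeros.

\subsection{Fewnomial interpolation from arbitrary rational points}

Now let $p=2$. Points of equal valuation are covered by the previous subsection. For points of distinct valuations, the exponents can be read from a Newton polygon.

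\begin{prop}\label{polygon}
Let $M=\lceil4t\ln3t\rceil+8t+1$, and let $x_1,\dots,x_M\in\Q^\times$ satisfy $v(x_1)<\dots<v(x_M)$. A polynomial $f$ as in Theorem \ref{C} can be computed from the $f(x_i)$ deterministically, in time polynomial in $t$, $D$, $\log H$ and the size of the points.
\end{prop}

\begin{proof}
Write $f=\sum_\alpha a_\alpha x^\alpha$. We build a set $S\subseteq\{0,\dots,D\}$, initially empty, at least half of whose elements are exponents of $f$. Thus $s:=|S|\le2t$ throughout. Let $T$ be the set of exponents of $f$ outside $S$.

For $1\le i\le M-s$ and $\alpha\notin S$, let $V_i(\alpha)$ be the determinant whose rows are $\big((x_h^\beta)_{\beta\in S},\,x_h^\alpha\big)$ for $i\le h\le i+s$. Let $Y_i$ be the same determinant with $f(x_h)$ in place of $x_h^\alpha$. We can compute it, and $Y_i=\sum_{\alpha\in T}a_\alpha V_i(\alpha)$.

Let $\beta_0>\dots>\beta_s$ be the elements of $S\cup\{\alpha\}$. By the rearrangement inequality, the expansion of $V_i(\alpha)$ has a single term of least valuation, and $v(V_i(\alpha))=\sum_{h=0}^s\beta_hv(x_{i+h})$. Therefore
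$$\rho_i(\alpha):=v(V_{i+1}(\alpha))-v(V_i(\alpha))$$
is strictly increasing in $\alpha$. We say that an index $i<M-s$ \emph{proposes} $\alpha\in\{0,\dots,D\}\setminus S$ if $Y_iY_{i+1}\ne0$ and $v(Y_{i+1})-v(Y_i)=\rho_i(\alpha)$. Each index proposes at most one exponent.

Suppose that $T\ne\emptyset$. Let $T_i$ be the set of $\alpha\in T$ that minimize $v(a_\alpha V_i(\alpha))$. The monotonicity of $\rho_i$ gives $\max T_{i+1}\le\min T_i$. Call $i$ \emph{regular} if $T_i=T_{i+1}$ and this set has one element; then $i$ proposes that element. The sum of the ranks in $T$ of $\min T_i$ and $\max T_i$ never increases with $i$, and it decreases at each irregular index. So fewer than $2t$ indices are irregular.

It follows that at most $3t$ different exponents are proposed, and that at least $M-4t-1\ge4t(1+\ln3t)$ indices make a proposal. Let $\mu_1\ge\mu_2\ge\cdots$ be the numbers of times that the different exponents are proposed. Since $\sum_{n\le3t}1/n\le1+\ln3t$, some $n$ satisfies $n\mu_n\ge4t$. An exponent outside $T$ is proposed only by irregular indices. So fewer than $2t/\mu_n\le n/2$ of the $n$ most frequent proposals lie outside $T$. We add these $n$ proposals to $S$ and repeat.

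After at most $t$ rounds $T$ is empty. We detect this because all the $Y_i$ vanish, which cannot happen while there is a regular index. The matrix $(x_h^\beta)_{h\le s,\,\beta\in S}$ is invertible, again by the rearrangement inequality, and solving the corresponding system gives the coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Take any $2M\,N(2,t)=O(t^2\log2t)$ distinct non-zero rationals. If they have at least $M$ different valuations, use Proposition \ref{polygon}. Otherwise $N(2,t)$ of them have the form $2^wx_i'$, with a common $w$ and with $2$-adic units $x_i'$ that are congruent modulo $4$. Apply Theorem \ref{C}(1) at the $x_i'$ to the integer $t$-nomial $2^{|w|D}f(2^wx)$, whose coefficients are at most $2^{2|w|D}H$ in absolute value.
\end{proof}

\bigskip
\noindent{\bf Final comment:} We have proved the optimality of $\kappa$ only for good points. Algorithm \ref{lift} gains one digit per step, and we have not tried to optimize its cost. The question of Ben-Or and Tiwari remains open for $2t$ unrestricted positive points. Proposition \ref{sharp} indicates that a solution will have to use more than the $p$-adic values for one small prime.

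\end{document}
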